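\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Non-arithmetic cusp shapes are dense\\ on every flat manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $M$ be a closed flat manifold of dimension $n\geq 2$, with arbitrary holonomy, and let $K$ be a real quadratic field. We show that the shapes on $M$ which have field of definition $K$ and occur as cusp cross-sections of finite volume hyperbolic $(n+1)$--manifolds are dense among all shapes on $M$. No arithmetic orbifold has a cusp of any of these shapes. When the holonomy is a $2$--group, $K$ may be any real multiquadratic field. The manifolds are assembled from arithmetic pieces inside an indefinite quadratic space of large dimension.
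\end{abstract}

\section{Main results}

Let $M=\R^n/\Gamma$ be a closed flat manifold with translation lattice $L$ and holonomy group $\Phi=\Gamma/L$, and put $V=L\otimes\Q$. A flat metric on $M$ is given by a $\Phi$--invariant inner product on $V_\R$. A \emph{shape} is a similarity class of flat metrics, and $\mathcal S(M)$ is the space of shapes. The \emph{field} of a shape is generated by the ratios of the inner products of vectors in $L$. A shape is a \emph{cusp shape} if it is carried by a cusp cross-section of a complete, finite volume hyperbolic $(n+1)$--manifold. We allow this manifold to have other cusps and to be non-orientable.

The basic problem is to decide which shapes are cusp shapes. Nimershiem \cite{Nim} proved that they are dense when $n=3$. Long and Reid \cite{LR} realized every $M$ as a cusp cross-section of an arithmetic orbifold. McReynolds \cite{McR1} showed that the shapes occurring in arithmetic orbifolds are exactly those with field $\Q$, and he later replaced the orbifolds by manifolds \cite{McR2}. McCoy and Sell \cite{MS} determined the arithmetic commensurability classes in which a given $M$ appears.

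Beyond the arithmetic case, local rigidity \cite{GR} forces the field of a cusp shape to be a number field. One can produce irrational shapes by gluing arithmetic pieces along a totally geodesic hypersurface, following Gromov and Piatetski-Shapiro \cite{GPS}; the fields that arise from such gluings are studied in \cite{EM}. This changes a cusp only by cutting it along an embedded flat hypersurface, and a general flat manifold contains none. We know of no earlier construction of an irrational cusp shape that applies to every $M$.

\begin{thm}[Density of quadratic shapes]\label{T:Density}
Let $M$ be a flat $n$--manifold with $n\geq2$ and let $K$ be a real quadratic field. The cusp shapes on $M$ with field $K$ are dense in $\mathcal S(M)$.
\end{thm}

By McReynolds' classification, none of these shapes occurs in an arithmetic orbifold. Theorem~\ref{T:Density} follows from an explicit realization theorem.

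\begin{thm}[Realization]\label{T:Real}
Let $\ip{\cdot,\cdot}$ be a rational $\Phi$--invariant inner product on $V$, let $K$ be a real quadratic field, and let $T\in\GL(V\otimes K)$ commute with $\Phi$. Then the metric $\ip{T\cdot,T\cdot}$ on $M$ represents a cusp shape.
\end{thm}

Under a restriction on the holonomy, satisfied for instance by tori and Hantzsche--Wendt manifolds, we obtain fields of unbounded degree.

\begin{thm}\label{T:Multi}
If $\Phi$ is a $2$--group, then Theorem~\ref{T:Density} holds for every field $K=\Q(\sqrt{a_1},\dots,\sqrt{a_r})$ with $a_1,\dots,a_r$ positive integers.
\end{thm}

These results fall short of a classification. We do not decide whether every algebraic shape is a cusp shape, and we reach no field that is not multiquadratic.

The construction has two classical antecedents. One is the use of congruence conditions to control how totally geodesic hypersurfaces meet, as in Millson \cite{Mil}. The other is the strict hyperbolization of Charney and Davis \cite{CD}, in which Euclidean cubes are replaced by pieces of an arithmetic manifold. Our pieces come from several quadratic forms and need not have right angles. They fit together to give a metric of constant curvature. The main difficulty is a general position statement that has to hold equivariantly for an arbitrary finite group, Proposition~\ref{P:Generic}.

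\section{Preliminaries}

\subsection{Invariant quadratic spaces}

A \emph{Lagrangian} in a nondegenerate quadratic space is a totally isotropic subspace of half the dimension. If $Y$ is a Lagrangian and $A$ is totally isotropic, then $A+(Y\cap A^\perp)$ is a Lagrangian containing $A$.

Let a finite group act by isometries on a real quadratic space. By the equivariant form of Witt's theorem, an equivariant isometry between submodules extends to the whole space. The invariant Lagrangians form a manifold. Its tangent space at $Y$ consists of the invariant alternating forms on $Y$: a path $Y_t$ has derivative $\omega(p,p')=\ip{\dot p,p'}$, where $p_t\in Y_t$ is any path through $p$.

Write $\GL(V)^\Phi$ for the centralizer of $\Phi$ in $\GL(V)$. It is dense in $\GL(V_\R)^\Phi$, which acts transitively on the invariant inner products. So the $\GL(V)^\Phi$--orbit of any flat metric is dense, and all shapes in that orbit have the same field. We also use the theorem of Hiss and Szczepa\'nski \cite{HS} that the $\Q\Phi$--module $V$ is reducible when $n\ge2$.

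\subsection{Hyperbolic spaces in a quadratic space}\label{S:Hyp}

Let $\widetilde E$ be a nondegenerate rational quadratic space of any signature. Put $U=\widetilde E\oplus\Q e\oplus\Q f$, where $e$ and $f$ are null, orthogonal to $\widetilde E$, and $\ip{e,f}=-1$. For $z\in\widetilde E_\R$ and $h>0$ set
\[
\xi(z,h)=h^{-1}\bigl(z+f+\tfrac12(\ip{z,z}+h^2)e\bigr).
\]
This vector has norm $-1$, and the form of $U$ pulls back to $(\ip{dz,dz}+dh^2)/h^2$. An affine function $\ell=\ip{u,\cdot}+b$ on $\widetilde E$ corresponds to the vector $\hat\ell=u-be$, and $\ip{\hat\ell,\xi(z,h)}=\ell(z)/h$. The affine isometries of $\widetilde E$ are identified with the elements of $\Ort(U)$ that fix $e$.

Let $\Lambda\subset U$ be a lattice. We use the following facts from reduction theory \cite{BHC}. The tuples in $\Lambda$ with a given nonsingular Gram matrix form finitely many $\Ort(\Lambda)$--orbits. If the orthogonal complement $U'$ of such a tuple has signature $(n+1,1)$, the stabilizer of the tuple acts on the hyperboloid of $U'_\R$ with finite covolume. For each $\epsilon>0$, it acts cocompactly on the set of $\xi$ with $|\ip{\xi,p}|\geq\epsilon$ for all nonzero null vectors $p\in\Lambda\cap U'$.

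\subsection{Staircase models}

The \emph{staircase} is the nondecreasing broken line
\[
S=\{(x,y): y\in\Z,\ y-1\le x\le y\}\cup\{(x,y): x\in\Z,\ x\le y\le x+1\}.
\]
It is preserved by the \emph{glide} $(x,y)\mapsto(y,x+1)$ and the \emph{flip} $(x,y)\mapsto(-y,-x)$.

For a finite set $J$, let $E=(\Q^2)^J$ with coordinates $x_j,y_j$. An \emph{axial subspace} is a sum of coordinate axes, one from each plane. A \emph{flat} is an integral translate of a real axial subspace. Thus $S^J$ lies in a union of flats. The two \emph{corners} of a plane are
\[
\{xy=0,\ x\le0\le y\}\qquad\text{and}\qquad\{xy=0,\ y\le 0\le x\}.
\]
A set $\sigma$ of coordinates is \emph{full} if it contains at least one coordinate from each plane. A \emph{cone of type $\sigma$} is a product over $J$. Its $j$th factor is a corner if $x_j,y_j\in\sigma$, and otherwise is the axis on which the coordinate in $\sigma$ vanishes. Near each of its points, $S^J$ is a translate of a cone.

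A \emph{staircase model} for a flat metric on $M$ consists of:
\begin{itemize}
\item an action of $\Gamma$ on $E$ by integral affine maps preserving $S^J$, whose linear part factors through $\Phi$ and permutes the planes and the axes;
\item a $\Gamma$--invariant rational affine subspace $P\subset E$, with direction $D$;
\item a rational $\Phi$--invariant quadratic form $g$ on $D$, possibly degenerate;
\item an affine map $\pi\colon P_\R\to\R^n$, whose linear part is also written $\pi$.
\end{itemize}
We write $\psi(t)$ for the vector by which $t\in L$ translates $E$. We require three conditions.
\begin{description}
\item[(M1)] If a flat with direction $A$ meets $P_\R$, then $A+D=E$, the map $\pi\colon(A\cap D)_\R\to\R^n$ is an isomorphism, and $g=|\pi|^2$ on $A\cap D$.
\item[(M2)] If the coordinates in a full set $\sigma$ are all integral at some point of $P_\R$, then $\pi\colon C\cap D_\R\to\R^n$ is a homeomorphism for every cone $C$ of type $\sigma$.
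\item[(M3)] The map $\pi$ is a homeomorphism from $\mathcal E=P_\R\cap S^J$ onto $\R^n$. It conjugates the action of $\Gamma$ to an isometric action whose quotient is $M$ with the given metric.
\end{description}
The form $g$ is rational, but $\pi$ need not be. This is the source of irrational shapes.

\section{Proofs of Theorems \ref{T:Density}, \ref{T:Real} and \ref{T:Multi}}

There are three steps. We first turn a staircase model into a hyperbolic manifold. We then prove the general position statement. Finally we use it to build staircase models.

\subsection{From staircases to hyperbolic manifolds}

\begin{prop}\label{P:Hyp}
A flat metric that has a staircase model represents a cusp shape.
\end{prop}

Extend $g$ to a rational invariant form on $E$. Give $\widetilde E=E\oplus E^*$ the nondegenerate form $(z,z^*)\mapsto g(z)+2z^*(z)$, and form $U$ as in \S\ref{S:Hyp}. Then $\Gamma<\Ort(U)$. Since $\Gamma$ is finitely generated and virtually unipotent, it preserves a lattice $\Lambda$. We may assume that $\Lambda$ contains $e$ and the vectors $\hat c$ of all coordinates $c$ of $E$.

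Let $N$ be a positive integer, which will be taken sufficiently divisible. Let $\Ort(\Lambda;N)$ be the principal congruence subgroup of level $N$, and put $\Delta=\Gamma\cdot\Ort(\Lambda;N)$. The holonomy homomorphism extends to $\Delta\to\Phi$, trivially on $\Ort(\Lambda;N)$. The following lemma is in the spirit of \cite{McR2}.

\begin{lemma}\label{L:Torsion}
For $N$ sufficiently divisible, $\Delta$ is torsion free.
\end{lemma}

\begin{proof}
Suppose $\delta\in\Delta$ has prime order $r$, so that $r\le\dim U+1$. Choose $\gamma\in\Gamma$ with $\delta\equiv\gamma$ modulo $N$. Then $\gamma^r\equiv1$, so $\gamma^r$ is a translation $t$. By the choice of $N$, we may assume that $t/r$ lies in $L$ and acts trivially on $\Lambda/3\Lambda$. The element $\gamma$ commutes with $t/r$, and both have $r$th power $t$. As $\Gamma$ is torsion free, they are equal. Hence $\delta\equiv1$ modulo $3$, contrary to Minkowski's lemma.
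\end{proof}

Let $Z$ be the space of rational affine functions on $\widetilde E$ that vanish on $P$. For a set $\sigma$ of coordinates, let $\mathcal D_\sigma$ be the external direct sum $Z\oplus\Q^\sigma$. Each $d\in\mathcal D_\sigma$ defines an affine function and hence a vector $\hat d$. A \emph{frame on $\sigma$} is a linear map $\varphi\colon\mathcal D_\sigma\to U$ such that
\[
\ip{\varphi d,\varphi d'}=\ip{\hat d,\hat d'}\quad\text{for all }d,d'\in\mathcal D_\sigma,
\]
\[
\varphi(\ell)\in\hat\ell+N\Lambda\quad(\ell\in Z,\ \hat\ell\in\Lambda),\qquad
\varphi(c)\in\hat c+\Z e+N\Lambda\quad(c\in\sigma).
\]
If the coordinates in $\sigma$ are integral at $z\in P_\R$, the \emph{standard frame} at $z$ sends $\ell\in Z$ to $\hat\ell$ and $c$ to the vector of $c-c(z)$. The group $\Phi$ acts on $Z$ and permutes the coordinates up to signs and integers. So $\Delta$ acts on the set of frames.

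Call $\sigma$, and any frame on it, \emph{basic} if $\sigma$ is the set of coordinates that are constant on some flat meeting $P_\R$. For a basic frame $\varphi$, condition (M1) and Witt's theorem show that $(\im\varphi)^\perp$ is nondegenerate of signature $(n+1,1)$. Thus
\[
H_\varphi=\{\xi\in U_\R:\ \ip{\xi,\xi}=-1,\ \xi\perp\im\varphi\}
\]
consists of two copies of $\Hy^{n+1}$.

\begin{lemma}\label{L:Frame}
Let $N$ be sufficiently divisible, let $\varphi$ be a basic frame on $\sigma_0$, and let $\xi\in H_\varphi$.
\begin{enumerate}
\item Among the frames that extend $\varphi$ and have image orthogonal to $\xi$, there is a largest one $\varphi_\xi$, defined on a set $\sigma$.
\item There are a point $z\in P$ and an isometry of $U_\R$ carrying the standard frame on $\sigma$ at $z$ to $\varphi_\xi$, and carrying $\xi(z,1)$ to $\xi$.
\item Every subset of $\sigma$ with exactly one coordinate from each plane is basic. The restriction of $\varphi_\xi$ to it again has largest extension $\varphi_\xi$ at $\xi$.
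\end{enumerate}
\end{lemma}

\begin{proof}
Call $\alpha\in\hat c+\Z e+N\Lambda$ a \emph{candidate} for the coordinate $c$ if $\alpha\perp\xi$ and $\ip{\alpha,\varphi d}=\ip{\hat c,\hat d}$ for all $d\in\mathcal D_{\sigma_0}$. Its projection $\bar\alpha$ to $(\im\varphi)^\perp$ lies in the positive definite space $\xi^\perp\cap(\im\varphi)^\perp$, and $|\bar\alpha|$ depends only on $\sigma_0$ and $c$.

Let $\alpha,\beta$ be candidates for $c,c'$. Then $\ip{\alpha,\beta}-\ip{\hat c,\hat c'}$ is bounded independently of $N$ and lies in $N\ip{\Lambda,\Lambda}$. So it vanishes. When $c=c'$, this makes $\alpha-\beta$ a null vector in a positive definite space, so $\alpha=\beta$. The candidates therefore define the frame $\varphi_\xi$, which proves (1).

Let $d$ lie in the radical of $\mathcal D_\sigma$. By (M1), its gradient is a null vector in a positive definite space. Hence $d$ defines a constant function $b(d)$. For the same reason $\varphi_\xi(d)=0$. Choose integers $k_c$ such that $\varphi_\xi(c)$ is congruent modulo $N\Lambda$ to the vector of $c-k_c$. Write $d_c$ for the coefficient of $c$ in $d$. For $d$ in a fixed lattice in the radical, we get
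\[
\Bigl(b(d)-\sum_{c\in\sigma}d_ck_c\Bigr)e\in N\Lambda .
\]
A system of linear equations that is solvable modulo a sufficiently divisible integer is solvable in integers, and there are finitely many $\sigma$. So there are integers $k_c'$ with $b(d)=\sum d_ck_c'$ for all $d$ in the radical. No linear combination of the functions $c-k_c'$ and elements of $Z$ is then a nonzero constant. Hence these functions have a common zero $z\in P$.

The standard frame at $z$ and $\varphi_\xi$ are both isometric embeddings of $\mathcal D_\sigma$ modulo its radical. Witt's theorem gives (2). The first assertion of (3) follows from the existence of $z$. The second follows because any extension of $\varphi_\xi$ also extends $\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Hyp}]
Let $\widetilde W$ be the set of triples $(\xi,\varphi_\xi,C)$, where $\varphi_\xi$ is a frame on $\sigma$ as in Lemma~\ref{L:Frame} and $C$ is a cone of type $\sigma$.

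\emph{Charts.} Fix such a triple. Consider the vectors $\xi'$ of norm $-1$ near $\xi$ that are orthogonal to $\varphi_\xi(Z)$ and for which the numbers $\ip{\xi',\varphi_\xi(c)}$, $c\in\sigma$, satisfy the conditions defining $C$. Each such $\xi'$ lies in $H_{\varphi'}$ for a basic restriction $\varphi'$ of $\varphi_\xi$. Only finitely many vectors are candidates at points of a compact subset of $H_{\varphi'}$. So the largest frame at $\xi'$ is a restriction of $\varphi_\xi$, and $C$ induces a cone for it.

The resulting sets of triples define a Hausdorff topology on $\widetilde W$. Indeed, suppose that two triples over the same $\xi$ have small neighborhoods that meet. Then they share a basic frame, so their frames agree by Lemma~\ref{L:Frame}(3). Their cones agree because the two corners of a plane impose opposite signs.

By Lemma~\ref{L:Frame}(2), each of these neighborhoods is congruent to a neighborhood of $\xi(z,1)$ in
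\[
\{\xi(z+d,h): d\in C\cap D_\R,\ h>0\}.
\]
By (M1) and (M2), the map $(d,h)\mapsto(\pi d,h)$ takes this set homeomorphically onto upper half-space and is isometric on each totally geodesic piece. Thus $\widetilde W$ is a hyperbolic $(n+1)$--manifold, possibly disconnected. It is tiled by the closed chambers into which the candidates cut the spaces $H_\varphi$.

\emph{The quotient.} The stabilizer in $\Delta$ of a basic frame $\varphi$ acts properly on $H_\varphi$. So $\Delta$ acts properly on $\widetilde W$, and freely by Lemma~\ref{L:Torsion}. There are finitely many orbits of basic frames, and their stabilizers have finite covolume. Hence $W=\widetilde W/\Delta$ has finite volume.

For $\xi\in H_\varphi$, let $\eta(\xi)$ be the maximum of a large constant $\eta_0$ and the numbers $|\ip{\xi,p}|^{-1}$, where $p$ runs over the nonzero null vectors in $\Lambda\cap(\im\varphi)^\perp$. Any candidate $\alpha$ at $\xi$ satisfies
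\[
|\ip{p,\alpha}|\le|\ip{\xi,p}|\,|\bar\alpha|.
\]
The left side lies in a discrete set. So if $|\ip{\xi,p}|<\eta_0^{-1}$, then $p$ is orthogonal to all of $\im\varphi_\xi$. Therefore $\eta$ is well defined on $W$. The function $\log\eta$ is $1$--Lipschitz and has compact sublevel sets by \S\ref{S:Hyp}. Hence $W$ is complete. Where $\eta>\eta_0$, the maximizing vector $p$ is unique up to sign.

\emph{The cusp.} Let $z\in\mathcal E$, let $h$ be large, and take a basic standard frame at $z$, belonging to a flat of direction $A$. A candidate $\alpha$ for $c$ at $\xi(z,h)$ is orthogonal to $e$, by the last inequality. The image of $\alpha-\hat c$ in $e^\perp/\Q e$ then lies in the positive definite space $A\cap D$. It has bounded length and is divisible by $N$ in a fixed lattice, so it is zero. Thus $\alpha\in\hat c+\Z e$, and the largest frame at $\xi(z,h)$ is standard.

Equip these points with the cones of $S^J$. For large $h_1$, we obtain an isometric copy $\mathcal B$ of the horoball $\mathcal E\times(h_1,\infty)$ in $\widetilde W$. It is a component of a superlevel set of $\eta$, and $\Gamma$ preserves it.

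It remains to show that any $\delta\in\Delta$ preserving $\mathcal B$ acts on it as an element of $\Gamma$. We may assume $\delta\equiv1$ modulo $N$. Then $\delta$ fixes $e$ and takes standard frames to standard frames on the same set of coordinates. Its linear part therefore preserves each space $A\cap D$ tangent to $\mathcal E$. It has finite order there, and so is trivial there by Minkowski's lemma. Hence $\delta$ acts on $\mathcal E$ by a translation $t$.

Since $\mathcal E$ stays within bounded distance of $\psi(V_\R)$, we have $t\in\psi(V_\R)$. Evaluating $\delta$ at a fixed rational point of $\mathcal E$ shows that $t$ is divisible by $N$ in a fixed lattice. So $t\in\psi(L)$. The component of $W$ containing the image of $\mathcal B$ thus has a cusp with cross-section $\mathcal E/\Gamma$, and (M3) completes the proof.
\end{proof}

\subsection{Equivariant general position}\label{S:Generic}

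For each involution $s\in\Phi$, let $\langle s\rangle$ act on one plane by $(x,y)\mapsto(y,x)$ and on another by $(x,y)\mapsto(-y,-x)$, and induce both representations to $\Phi$. Also induce one plane from the trivial subgroup. We call the resulting planes \emph{glide}, \emph{flip} and \emph{free} planes, and we call their sum a \emph{block}.

Two properties of a block matter. First, $\Phi$ permutes its coordinate axes freely. Second, no involution preserves an axial subspace of it. So the stabilizer of an axial subspace has odd order.

Let $E$ be the sum of $m$ blocks. Give it the form $B=\sum_j\lambda_jx_jy_j$, where the $\lambda_j$ are $\Phi$--invariant positive rational numbers, equal to $1$ on glide and flip planes. There is a rational invariant Lagrangian. On the free planes take the $x$--axes. On the others take the graph of the map from glide planes to flip planes induced by $(x,y)\mapsto(x,-y)$.

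Call an invariant subspace $Y\subset E_\R$ \emph{good} if every nonzero vector of $Y$ that lies in an axial subspace has nonzero $\Phi$--average. This is a Zariski open condition.

\begin{prop}\label{P:Generic}
If $m$ is large enough in terms of $\Phi$, then for any weights $\lambda_j$ the good Lagrangians are dense in the manifold $\mathcal L$ of invariant Lagrangians of $E_\R$.
\end{prop}

We first treat subgroups of odd order, using the well-known parity argument for tournament matrices.

\begin{lemma}\label{L:Odd}
Let $H<\Phi$ have odd order, let $E''$ be a sum of blocks, and let $A''\subset E''$ be axial. For a dense set of $H$--invariant Lagrangians $Y''\subset E''_\R$, every nonzero vector in $Y''\cap A''_\R$ has nonzero $H$--average.
\end{lemma}

\begin{proof}
The condition depends only on the nontrivial isotypic components of $Y''$. Every nontrivial real irreducible representation of $H$ is of complex type. So these components range over a product of unitary groups, which is connected. The condition is Zariski open, so one example suffices.

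The group $H$ permutes the planes freely. We may therefore relabel the coordinates so that $H$ permutes the $x_j$ and permutes the $y_j$. No element of $H$ exchanges two planes, so there is an $H$--invariant skew matrix $\Omega$ whose off-diagonal entries are all $\pm1$. Define $Y''$ by the equations $\lambda_jx_j=(\Omega y)_j$.

A vector of $Y''\cap A''_\R$ is given by a vector $y$ supported on a set $I$, determined by $A''$, with $(\Omega y)_j=0$ for $j\in I$. If a nonzero solution had average zero, there would be a primitive integral solution with $\sum y_k=0$. But reduction modulo $2$ gives $y_j\equiv\sum y_k$ for all $j\in I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Generic}]
We work over $\R$. It suffices to treat one axial subspace $A$ at a time.

\emph{Step 1: frequent types.} Call the component of $A$ in a block the \emph{type} of that block, and let $\tau$ be the number of possible types. Fix a rapidly increasing sequence $b_0<\dots<b_{\tau+1}$, depending only on $\Phi$, and take $m>\tau b_{\tau+1}$. For some $i$, no type has multiplicity in $(b_i,b_{i+1}]$.

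Let $E''$ be the sum of the blocks whose type has multiplicity at most $b_i$, together with one further block. Write $E=E'\oplus E''$ and $A=A'\oplus A''$, and put $k=\dim E''$. Then $E'\neq0$. If the sequence grows fast enough, every type present in $E'$ occurs there more than $3k^2|\Phi|^2$ times.

Let $H$ be the stabilizer of $A'$. It has odd order. Put $X=(A')^\perp=A'\oplus E''$.

\emph{Step 2: independence of translates.} Call $Y\in\mathcal L$ \emph{independent} if the natural map $\Ind_H^\Phi F\to E$ is injective for every $H$--submodule $F\subset Y\cap X$ of dimension at most $k$. We claim that this holds outside a semialgebraic set of positive codimension.

Let $p=(p_1,\dots,p_k)\in X^k$ span such an $F$, and let $G$ be the $\Phi$--module that it generates. The module of relations among the $p_i$ has the form $(\R\Phi)^k(1-\varepsilon)$, for a self-adjoint idempotent $k\times k$ matrix $\varepsilon$ over $\R\Phi$. Then $p$ lies in $\varepsilon E^k\cong\Hom_\Phi(G,E)$. If all entries of $\varepsilon$ lie in $\R H$, then $G=\Ind_H^\Phi F$. Suppose that they do not.

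For a block $E_0$ of type $A_0$, the space $\varepsilon E_0^k$ is nondegenerate. So $A_0^k\cap\varepsilon E_0^k$ has at most half its dimension. If equality holds, this intersection is its own orthogonal complement in $\varepsilon E_0^k$, and it follows that $\varepsilon A_0^k\subset A_0^k$. As $\Phi$ permutes the axes freely, every group element occurring in $\varepsilon$ then preserves $A_0$. So equality fails for some type present in $E'$, and
\[
\dim(X^k\cap\varepsilon E^k)<\tfrac12\dim\Hom_\Phi(G,E)+k^2-3k^2|\Phi|^2 .
\]
The Lagrangians containing $G$ are those of $G^\perp/G$. Since $E\cong Y\oplus Y$ as a module, their codimension in $\mathcal L$ is at least
\[
\dim\Hom_\Phi(G,Y/G)\geq\tfrac12\dim\Hom_\Phi(G,E)-k^2|\Phi|^2 .
\]
Finally, $\varepsilon$ varies in a space of dimension at most $k^2|\Phi|$. Comparing these three counts, for each isomorphism type of $G$, proves the claim.

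If $Y$ is independent, every $H$--invariant alternating form on such an $F$ extends to a $\Phi$--invariant alternating form on $Y$. It is therefore the restriction of a tangent vector to $\mathcal L$.

\emph{Step 3: reduction to $H$.} Restrict to a dense open subset of $\mathcal L$ on which $Y$ is independent and $\dim(Y\cap A')$ is locally constant. The projection $Y\cap X\to E''$ has kernel $Y\cap A'$, and its image is an $H$--invariant Lagrangian $Y''$. Since $E''\cong Y''\oplus Y''$, the module $Y''$ contains every irreducible representation of $H$.

Suppose $Y\cap A'$ contains an irreducible submodule $F_0$. Then $Y\cap X$ contains $F=F_0\oplus F_1$ with $F_1\cong F_0$, and $\dim F\le 2|\Phi|\le k$. There is an invariant alternating form on $F$ that pairs $F_0$ nontrivially with $F_1$. By Step 2, it extends to the derivative $\omega$ of a path $Y_t$. Since $\dim(Y_t\cap A')$ is constant, each $p\in F_0$ extends to a path $p_t\in Y_t\cap A'$. Then $\omega(p,p')=\ip{\dot p,p'}=0$ for all $p'\in F_1\subset(A')^\perp$. This contradiction shows that $Y\cap A'=0$.

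Thus $Y\cap X\cong Y''$. The derivative of the map $Y\mapsto Y''$ is restriction of alternating forms, which is surjective by Step 2. So this map is open, and for a dense set of $Y$ the Lagrangian $Y''$ satisfies the conclusion of Lemma~\ref{L:Odd}. For such $Y$, every nonzero $p\in Y\cap A$ has nonzero $H$--average. By independence, it also has nonzero $\Phi$--average.
\end{proof}

\subsection{Quadratic shapes}

\begin{proof}[Proof of Theorem~\ref{T:Real}]
By Proposition~\ref{P:Hyp}, it is enough to build a staircase model for a multiple of the metric. Write $K=\Q(\sqrt a)$ and $T=T_0+\sqrt a\,T_1$ with $T_0,T_1$ rational, and let $\bar T$ be the Galois conjugate of $T$. Take $E$ as in \S\ref{S:Generic}, with $m\geq n$ large enough for Proposition~\ref{P:Generic}. The weights on the free planes are chosen below. Let $E^+=\{x_j=y_j\text{ for all }j\}$. The form $B$ is positive definite on $E^+$ and negative definite on its orthogonal complement.

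\emph{Step 1: the action of $\Gamma$.} Let $s\in\Phi$ be an involution, let $\Gamma_s$ be the preimage of $\langle s\rangle$, and let $\gamma\in\Gamma_s$ lift $s$. Since $\Gamma$ is torsion free, $\gamma^2\in L^s$ does not lie in $(1+s)L$. Every lattice with an involution is a sum of trivial, sign and regular lattices. So there is an $s$--invariant functional $\phi\colon L\to\Z$ with $\phi(\gamma^2)$ odd.

The formulas $\chi|_L=2\phi$ and $\chi(\gamma)=\phi(\gamma^2)$ define a homomorphism $\chi\colon\Gamma_s\to\Z$. Let $\Gamma_s$ act on one staircase by the $\chi$th power of the glide, and on another through $\langle s\rangle$ by the flip. Inducing to $\Gamma$ defines the action on the glide and flip planes of each block. Let $\psi'$ denote its translation part on $L$.

We have
\[
4\sqrt a\,\ip{T_0t,T_1t}=|Tt|^2-|\bar Tt|^2 .
\]
Multiply $T$ by a large element of $K$ with small conjugate. This does not change the shape, and it makes the rational invariant form $\ip{T_0t,T_1t}-B(\psi't)$ positive definite. Diagonalizing and averaging, write this form as
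\[
\sum_{i=1}^m\lambda_i\sum_{s\in\Phi}\phi_i(st)^2,
\]
with rational $\lambda_i>0$ and functionals $\phi_i\colon L\to\Z$, some possibly zero. Give the free planes of the $i$th block the weight $\lambda_i$. Let $\Gamma$ act on them by inducing the action in which $t\in L$ translates by $(\phi_i(t),\phi_i(t))$.

Now $\Gamma$ preserves $S^J$, and $L$ acts by an equivariant injection $\psi\colon L\to E^+$ with
\[
B(\psi t)=\ip{T_0t,T_1t}.
\]

\emph{Step 2: the subspace $D$.} Give $E\oplus V\oplus V$ the form $B(z)-\ip{v,w}$. It has a rational invariant Lagrangian. So it has one, $\widehat Y$, that contains the totally isotropic submodule $\{(\psi t,T_0t,T_1t)\}$.

The form $\ip{v,w}$ has signature $(n,n)$ and is positive definite on $\{(T_0t,T_1t)\}$. No nonzero null vector of $V\oplus V$ is orthogonal to that subspace, so $\widehat Y\cap(V\oplus V)=0$. Hence $\widehat Y$ is the graph of an equivariant map $(v,w)\colon D\to V\oplus V$, where $D\subset E$ has dimension $|J|+n$. This map satisfies
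\begin{equation}\label{E:D}
B=\ip{v,w}\ \text{ on }D,\qquad (v,w)\circ\psi=(T_0,T_1).
\end{equation}
Its kernel is the totally isotropic space $R=D^\perp$, of dimension $|J|-n$. Any totally isotropic subspace projects injectively to $E^+$. So $D\cap E^+$ has dimension $n$ and equals $\psi(V)$.

\emph{Step 3: making $R$ good.} Let $\mathcal G$ be the group of equivariant isometries of $(E_\R,B)$. Let $\mathcal G_1$ be the subgroup fixing $\psi(V)$ pointwise, and $\mathcal G_2$ the subgroup fixing $(E^+)^\perp$ pointwise. The space $R$ lies in an invariant Lagrangian. By Proposition~\ref{P:Generic}, there are elements $\kappa\in\mathcal G$ arbitrarily near $1$ for which $\kappa R$ is good.

The submodule $\kappa D\cap E^+$ is near $\psi(V)$, so it equals $\kappa_2\psi(V)$ for some $\kappa_2\in\mathcal G_2$ near $1$. Then $\kappa_2^{-1}\kappa R$ is a totally isotropic submodule of $\psi(V)^\perp$ near $R$. It therefore equals $\kappa_1R$ for some $\kappa_1\in\mathcal G_1$ near $1$.

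In Cayley coordinates on $\mathcal G_1\times\mathcal G_2$, the condition that $\kappa_2\kappa_1R$ be good is thus Zariski open and nonempty. Choose a rational solution in which $\kappa_2$ has denominators prime to $|\Phi|$ and is congruent to $1$ modulo $|\Phi|$. Choose a positive integer $\nu\equiv1$ modulo $|\Phi|$ that clears these denominators. Then $\nu\kappa_2\psi=\psi+|\Phi|\psi_1$ for an integral equivariant map $\psi_1\colon L\to E^+$.

The transfer gives a crossed homomorphism $\Gamma\to L$ that restricts to multiplication by $|\Phi|$ on $L$. Add its composite with $\psi_1$ to the action of Step 1. The new action still preserves $S^J$, and $L$ now acts by $\nu\kappa_2\psi$. Transport $D$ and $(v,w)$ by $\kappa_2\kappa_1$, and replace $T$ by $\nu T$. Then \eqref{E:D} still holds and $R$ is good.

\emph{Step 4: the subspace $P$.} The group $\Gamma$ acts on $E/D$ through a finite group, so it fixes a rational point $o+D$. We may add any $\Phi$--fixed rational vector to $o$. For each axial $A$ with $R\cap A\neq0$, pick a nonzero rational $p_A\in R\cap A$. Each $p_A$ has nonzero average. So we can choose $o$ such that, for all these $A$,
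\[
B(o,p_A)\notin B(\Z^{2J},p_A).
\]
Put $P=o+D$. The function $B(\cdot,p_A)$ is constant on $P$ and on each flat of direction $A$, with different values. Hence
\begin{equation}\label{E:Reg}
R\cap A=0\quad\text{whenever a flat of direction $A$ meets }P_\R .
\end{equation}

\emph{Step 5: verification.} Identify $V_\R$ isometrically with $\R^n$. Define
\[
\pi=v+\sqrt a\,w,\qquad g=|v|^2+a|w|^2,
\]
using $o$ as origin in $P$. By \eqref{E:D}, on $D_\R$ we have
\begin{equation}\label{E:Key}
|\pi|^2=g+2\sqrt a\,B .
\end{equation}
Axial subspaces are Lagrangians for $B$. So \eqref{E:Reg} and \eqref{E:Key} give (M1).

For (M2) we use a form of Minty's argument for monotone relations \cite{Min}. Extend $\pi$ linearly to $E_\R$, and consider the map
\[
\Theta\colon C\to(E_\R/D_\R)\oplus\R^n,\qquad z\mapsto(z+D_\R,\pi z).
\]
Suppose two points of $C$ have the same image, and let $d$ be their difference. Since corners are nondecreasing, $x_j(d)y_j(d)\geq0$ for all $j$. Also $d\in D_\R$ and $\pi d=0$. By \eqref{E:Key}, it follows that $d\in R_\R$ and that every product $x_j(d)y_j(d)$ vanishes.

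The two points then lie in one of the axial subspaces from which $C$ is built. By the hypothesis of (M2), a flat with that direction meets $P_\R$. So $d=0$ by \eqref{E:Reg}. Thus $\Theta$ is a continuous injection between manifolds of dimension $|J|$. It is open by invariance of domain and onto by homogeneity. This proves (M2).

It follows that $\pi\colon\mathcal E\to\R^n$ is a local homeomorphism. The same argument, applied to two points of $\mathcal E$, shows that it is injective. The set $S^J$ is the graph of a bounded continuous function on $E^+_\R$, and $E^+$ maps onto $E/D$ with kernel $\psi(V)$. Hence $\mathcal E$ is nonempty, by Brouwer's theorem, and $\mathcal E/L$ is compact.

Through $\pi$, the group $\Gamma$ acts on $\R^n$ by isometries with holonomy $\Phi$, and $t\in L$ translates by $Tt$. The image of $\mathcal E/L$ in $\R^n/TL$ is open and compact, so $\pi$ maps $\mathcal E$ onto $\R^n$. This proves (M3) for the metric $\ip{T\cdot,T\cdot}$.
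\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Density}]
Fix a rational invariant inner product. By \cite{HS}, $V$ is an orthogonal sum $V_1\oplus V_2$ of nonzero submodules. Let $T$ be multiplication by $1+\sqrt a$ on $V_1$ and the identity on $V_2$. Since $(1+\sqrt a)^2$ is irrational, the shape of $\ip{T\cdot,T\cdot}$ has field $K$. Applying Theorem~\ref{T:Real} to all the maps in $T\cdot\GL(V)^\Phi$ gives a dense set of cusp shapes with field $K$.
\end{proof}

\begin{rem}
The freeness of the action of $\Gamma$ is used in an essential way in Step 1. It lets an involution exchange the two axes of a plane by a glide. The glide and flip planes together force the stabilizers of axial subspaces to have odd order, while keeping an invariant Lagrangian available.
\end{rem}

\subsection{Multiquadratic shapes}

\begin{proof}[Proof of Theorem~\ref{T:Multi}]
Every irreducible rational representation of a finite $2$--group is induced from a one-dimensional rational representation \cite{Ford}. Together with \cite{HS}, this gives a basis of $V$ that $\Phi$ permutes up to sign, with at least two orbits of lines. Declare this basis orthonormal, and realize $\Gamma$ inside $V\rtimes\Phi$.

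In each orbit of lines choose a vector $u$ with $\ip{u,L}=\Z$. For the first orbit take $r$ affine functions $\ip{u,\cdot}+c_i$, with weights $\sqrt{a_i}$. For each other orbit take one such function, with weight $1$. Let $\ell_j$, $j\in J$, represent the $\Gamma$--translates of these functions modulo integer constants. Write $u_j$ for their gradients and $\theta_j$ for their weights. Choose the rational constants so that no two $\ell_j$ with parallel gradients are integral at the same point.

For $\gamma\in\Gamma$ we have $\ell_{\gamma j}(\gamma v)=\ell_j(v)+k$ for an integer $k$. Let $\gamma$ carry the $j$th plane to the plane indexed by $\gamma j$, translating by $(k,k)$. Put
\[
P=\{(x,y): x_j=\ell_j(v)\text{ for all $j$, for some }v\in V\},
\]
\[
\pi=v+\sum_j\theta_jy_ju_j,\qquad g=|v|^2+\sum_j\theta_j^2|u_j|^2y_j^2 .
\]
The form $g$ is rational. On a flat that meets $P_\R$, the gradients $u_j$ for which $x_j$ is constant are pairwise non-parallel, hence orthogonal. This gives (M1).

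The sets in (M2) and (M3) are products of broken lines, one for each basis vector. The corresponding coordinate of $\pi$ maps each broken line monotonically onto $\R$. So we have a staircase model for $\ip{T\cdot,T\cdot}$, where
\[
Tt=t+\sum_j\theta_j\ip{u_j,t}u_j .
\]

On the first orbit of lines, $T$ is multiplication by $\mu=1+\sum q_i\sqrt{a_i}$, with all $q_i$ positive and rational. On the other orbits it is rational. Every nontrivial automorphism of $K$ strictly decreases $|\mu|$, so $\Q(\mu^2)=K$. By Proposition~\ref{P:Hyp}, we have a cusp shape with field $K$. Replacing the basis by its images under $\GL(V)^\Phi$ gives a dense set of them.
\end{proof}

\end{document}
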